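\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:order}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\at}{\mathtt{a}}
\newcommand{\bt}{\mathtt{b}}
\newcommand{\zt}{\mathtt{z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Almost Laws for $\SU(2)$ Beyond the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

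\begin{abstract}
We construct non-trivial two-letter words of length at most $N$ all of whose values on $\SU(2)$ lie within $\exp(-cN^{\delta})$ of the identity, where
\[
\delta=\frac{\log\big((3+\sqrt{13})/2\big)}{\log(2+\sqrt{10})}=0.7279\ldots
\]
Hence the exponent $\log_2\varphi=0.6942\ldots$ obtained by Elkasapy, where $\varphi$ is the golden ratio, is not optimal for $\SU(2)$.

The words come from an explicit recursion on pairs of conjugate elements, which we control by an exact identity for $2\times 2$ matrices of equal trace. This identity holds over every commutative ring. We deduce that there are non-trivial words of length $O(k^{1.374})$ which vanish to order $k$ at the identity of $\SL_2$, and that for each fixed prime $p$ the group $\SL_2(\Z/p^k\Z)$ satisfies a law of length $O(k^{1.374})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_2=\langle\at,\bt\rangle$ be the free group on two letters and write $|w|$ for the reduced length of $w\in\F_2$. Substituting matrices for the letters, we set
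\[
L(w)=\max_{A,B\in\SU(2)}\|w(A,B)-1\|,
\]
where $\|\cdot\|$ is the operator norm. A sequence of non-trivial words $w_n$ with $L(w_n)\to0$ is called an \emph{almost law} for $\SU(2)$.

Since $\SU(2)$ contains non-abelian free groups, $L(w)>0$ whenever $w$ is non-trivial. Thom \cite{thom} showed that almost laws nevertheless exist, which raises the problem of how fast they can converge. We call $\delta>0$ a \emph{decay exponent} if there are a constant $c>0$ and arbitrarily long words $w$ with $L(w)\le\exp(-c|w|^\delta)$. The largest decay exponent that we know of in earlier work is $\log_2\varphi=0.6942\ldots$, where $\varphi=(1+\sqrt5)/2$. It is due to Elkasapy \cite{elkasapy}; see Subsection \ref{subsec:known}.

This exponent comes from short elements deep in the lower central series of $\F_2$. Such elements work equally well for unitary groups of every size, so the question remains whether $\log_2\varphi$ is optimal for $\SU(2)$ itself. In the first part of this paper we show that it is not. Throughout, we set
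\[
\lambda=2+\sqrt{10},\qquad \mu=\frac{3+\sqrt{13}}{2},\qquad \delta_0=\frac{\log\mu}{\log\lambda}=0.7279\ldots
\]

\begin{introA}
There are constants $c,N_0>0$ such that for every $N\ge N_0$ there is a non-trivial word $w\in\F_2$ with $|w|\le N$ and
\[
\|w(A,B)-1\|\le\exp(-cN^{\delta_0})\quad\text{for all }A,B\in\SU(2).
\]
\end{introA}

The geometry behind the construction is as follows. Suppose that $x$ and $y$ are nearby rotations through the same angle. Then $g=y^{-1}x$ is a small rotation whose axis is almost perpendicular to that of $x$. The axes of $xgx^{-1}$ and $x^{-1}gx$ lie symmetrically on the two sides of the axis of $g$, so the product
\[
h=(xgx^{-1})\,g\,(x^{-1}gx)
\]
has almost the same axis as $g$. Therefore $g$ and $hgh^{-1}$ are two rotations through the same angle which are much closer to each other than the sizes of $g$ and $h$ would suggest. We replace $(x,y)$ by this pair and repeat. Proposition \ref{prop:identity} turns this picture into an exact formula.

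In the second part we use that formula over arbitrary commutative rings. We say that $w$ has \emph{order at least $k$} if, for every ideal $I$ of every commutative ring $R$, we have $w(A,B)\equiv1 \bmod I^k$ whenever $A,B\in\SL_2(R)$ are congruent to $1$ modulo $I$.

\begin{introB}
For every integer $k\ge1$ there is a non-trivial word of order at least $k$ and length at most $27\,k^{1/\delta_0}$.
\end{introB}

Here $1/\delta_0=1.3738\ldots$, whereas Elkasapy's words give the exponent $1.4404\ldots$ The same argument yields short laws for the groups $\SL_2(\Z/p^k\Z)$; see Corollary \ref{corr:laws}.

We record some features and limitations of the construction.
\begin{itemize}
\item The words are explicit. The first few have orders $1,2,7,23,76,251$ and lengths at most $1,4,22,112,580,2992$; see Example \ref{exmp:standard} and Proposition \ref{prop:exact}.
\item The gain is specific to $2\times2$ matrices. For example, our word of order $7$ does not lie in the seventh term of the lower central series; see Remark \ref{rmk:lcs}. We obtain no new bound for that series, or for $\SU(d)$ with $d\ge3$.
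\item We do not determine the supremum of all decay exponents. Theorem \ref{thm:main} places it in the interval $[\delta_0,1]$.
\end{itemize}

\subsection{Organisation}
Section \ref{sec:background} fixes notation and reviews earlier results. In Section \ref{sec:pairs} we define a map $T$ on pairs of conjugate elements, bound the growth of word length under $T$ and prove the matrix identity. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:congruence} treats congruence subgroups and proves Theorem \ref{thm:order}.

\section{Almost Laws and the Lower Central Series}\label{sec:background}

In Subsection \ref{subsec:notation} we state Thom's theorem, which provides the starting point of our recursion. In Subsection \ref{subsec:known} we describe the rates of decay which were known before.

\subsection{Word Maps and Almost Laws}\label{subsec:notation}
We write $[g,h]=ghg^{-1}h^{-1}$, and denote the lower central series of $\F_2$ by $\gamma_1=\F_2$ and $\gamma_{k+1}=[\gamma_k,\F_2]$. A \emph{law} for a group $G$ is a non-trivial word which is trivial on every pair of elements of $G$. Rings are commutative and unital. We identify scalars with scalar matrices, and congruences between matrices are taken entrywise. The largest $k$ such that a non-trivial word $w$ has order at least $k$ is denoted by $\ord(w)$.

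We use the standard facts that two non-commuting elements of a free group form a basis of the subgroup they generate, and that the centraliser of a basis element is the cyclic group it generates. We also need the following result.

\begin{thm}[Thom \cite{thom}]\label{thm:thom}
For every $\varepsilon>0$ there is a non-trivial word $v\in\F_2$ such that $\|v(A,B)-1\|\le\varepsilon$ for all $A,B\in\SU(2)$.
\end{thm}

Thom proves this for unitary groups of every size. We apply it once, with $\varepsilon=1/12$, and need no bound on the length of $v$.

\subsection{Known Rates of Decay}\label{subsec:known}
Every element of $\gamma_k$ has order at least $k$. Short elements of $\gamma_k$ are therefore a natural tool for making a small word much smaller.
\begin{itemize}
\item Thom \cite{thom} used iterated commutators to show that a positive decay exponent exists.
\item Malestein and Putman \cite{mp} studied the length of the shortest non-trivial element of $\gamma_k$. Elkasapy and Thom \cite{et} bounded it by $O(k^{1.442})$ and obtained the decay exponent
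\[
\frac{\log(1+\sqrt2)}{\log\big((3+\sqrt{17})/2\big)}=0.6938\ldots
\]
\item Elkasapy \cite{elkasapy} found a recursion in which the length doubles while the depth follows the Fibonacci sequence. This gives the exponent $\log_2\varphi$.
\item Kuperberg \cite{kuperberg} applied Elkasapy's words to the Solovay--Kitaev problem. He calls the order of vanishing of a word map at the identity its \emph{cancellation degree}, and shows that for these words the cancellation degree in $\SU(2)$ is exactly the corresponding Fibonacci number.
\item No decay exponent exceeds $1$. This is seen by evaluating words on a free subgroup of $\SU(2)$ whose generators have algebraic entries.
\end{itemize}
The strategy of iterating a substitution on pairs of words, chosen so that the two words nearly agree and so that letters cancel, is taken from \cite{et} and \cite{elkasapy}. Our contribution is a substitution which also exploits the Cayley--Hamilton theorem. A cubic gain in $\SU(2)$ also appears in Grover's fixed-point search \cite{grover}. That recursion needs rotations through a prescribed angle as constants, and a word map has no such constants available.

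\section{Conjugate Pairs and the Map $T$}\label{sec:pairs}

In Subsection \ref{subsec:T} we define the recursion and study it in the free group. In Subsection \ref{subsec:identity} we evaluate it on matrices.

\subsection{The Map $T$, Definition and Word Length}\label{subsec:T}

\begin{defn}\label{defn:T}
A \emph{conjugate pair} in a group $G$ is a pair $(x,y)$ of conjugate elements of $G$. For such a pair we set
\[
T(x,y)=(g,\,hgh^{-1}),\qquad\text{where } g=y^{-1}x \text{ and } h=xy^{-3}x^2.
\]
\end{defn}

The pair $T(x,y)$ is again a conjugate pair, and $T$ commutes with group homomorphisms. Substituting $y^{-1}=gx^{-1}$ shows that
\begin{equation}\label{equ:h}
h=(xgx^{-1})\,g\,(x^{-1}gx),
\end{equation}
as in the introduction.

\begin{lemma}\label{lemma:nontrivial}
If the two entries of a conjugate pair $(x,y)$ in $\F_2$ do not commute, then neither do the two entries of $T(x,y)$.
\end{lemma}

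\begin{proof}
The subgroup $\langle x,y\rangle$ is free with basis $x,y$, and hence also with basis $x,g$. In the latter basis, \eqref{equ:h} is a reduced word which is not a power of $g$. Thus $h$ does not commute with $g$, and $g,h$ form a basis of $\langle g,h\rangle$. In this basis $hgh^{-1}$ is not a power of $g$, so it does not commute with $g$.
\end{proof}

Counting the letters $x$ and $y$ in $T(x,y)$ would give too weak a bound on length. We instead keep track of a conjugating word separately, since it occurs only twice in any power of $y$.

\begin{defn}
Let $\ell,m\ge0$ be real numbers. A conjugate pair $(x,y)$ in $\F_2$ is \emph{of type $(\ell,m)$} if $|x|\le\ell$ and $y=zrz^{-1}$ for some $r,z\in\F_2$ with $|r|\le\ell$ and $|z|\le m$.
\end{defn}

\begin{lemma}\label{lemma:length}
If $(x,y)$ is of type $(\ell,m)$, then $T(x,y)$ is of type $(2\ell+2m,\;5\ell+2m)$.
\end{lemma}

\begin{proof}
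For every $j\in\Z$ we have $|y^j|=|zr^jz^{-1}|\le|j|\ell+2m$. In particular $|g|\le2\ell+2m$. Put $z'=xy^{-3}x$ and $r'=xy^{-1}$. Then $h=z'x$ and $xgx^{-1}=r'$, so
\[
hgh^{-1}=z'\,r'\,z'^{-1}.
\]
Finally, $|r'|\le2\ell+2m$ and $|z'|\le\ell+(3\ell+2m)+\ell=5\ell+2m$.
\end{proof}

\begin{defn}\label{defn:seed}
Let $v\in\F_2$ be non-trivial and choose a letter $\zt\in\{\at,\bt\}$ which does not commute with $v$. The \emph{sequence with seed $v$} is given by
\[
(x_0,y_0)=(v,\;\zt v\zt^{-1}),\qquad (x_{n+1},y_{n+1})=T(x_n,y_n).
\]
\end{defn}

\begin{prop}\label{prop:words}
For every non-trivial seed $v$ and every $n\ge0$, the word $x_n$ is non-trivial and $|x_n|\le\lambda^n|v|$.
\end{prop}

\begin{proof}
The elements $v,\zt$ form a basis of the subgroup they generate, so $x_0$ and $y_0$ do not commute. By Lemma \ref{lemma:nontrivial}, $x_n$ and $y_n$ do not commute for any $n$. Hence $x_n\neq1$.

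Let $\kappa=\sqrt{10}/2$. Then $2+2\kappa=\lambda$ and $5+2\kappa=\kappa\lambda$. By Lemma \ref{lemma:length}, $T$ takes pairs of type $(\ell,\kappa\ell)$ to pairs of type $(\lambda\ell,\kappa\lambda\ell)$. The pair $(x_0,y_0)$ is of type $(|v|,\kappa|v|)$, and the bound follows by induction.
\end{proof}

\begin{exmp}\label{exmp:standard}
For the seed $v=\at$ we have $y_0=\bt\at\bt^{-1}$ and $x_1=\bt\at^{-1}\bt^{-1}\at$. The pairs $(x_n,y_n)$ for $n=0,\ldots,5$ are of types
\[
(1,1),\quad(4,7),\quad(22,34),\quad(112,178),\quad(580,916),\quad(2992,4732).
\]
\end{exmp}

\subsection{The Map $T$ on Matrices}\label{subsec:identity}
In this subsection $R$ is a ring and $x,y\in\SL_2(R)$ are matrices with the same trace $\tau$. We set
\[
D=x-y,\qquad s=\det D,\qquad u=\tau^2-1.
\]
The first two parts of the next lemma are an algebraic form of the classical fact that a half-turn conjugates $x$ to $y^{-1}$ and $y$ to $x^{-1}$.

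\begin{lemma}\label{lemma:D}
The following hold.
\begin{enumerate}
\item $Dx^j=y^{-j}D$ and $Dy^j=x^{-j}D$ for all $j\in\Z$.
\item $D^2=-s$.
\item $x^3-y^3=uD$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $x^2=\tau x-1$ and $x^{-1}=\tau-x$, and likewise for $y$. Therefore
\[
xD=\tau x-1-xy=xy^{-1}-1=Dy^{-1}.
\]
Exchanging $x$ and $y$ changes the sign of $D$, so also $yD=Dx^{-1}$. These two relations imply (1). The matrix $D$ has trace zero, so (2) is the Cayley--Hamilton theorem for $D$. For (3), note that $x^3=ux-\tau$ and $y^3=uy-\tau$.
\end{proof}

The next identity is the source of all estimates in this paper.

\begin{prop}\label{prop:identity}
Let $g=y^{-1}x$ and $h=xy^{-3}x^2$. Then
\[
gh-hg=-\tau(\tau^2-1)\,\det(x-y)\,(xy-yx)\,x.
\]
\end{prop}

\begin{proof}
We have $g-1=y^{-1}D$. By parts (3) and (1) of Lemma \ref{lemma:D},
\[
h-1=xy^{-3}(x^3-y^3)x^{-1}=u\,xy^{-3}Dx^{-1}=u\,xy^{-2}D.
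\]
Now multiply these two expressions in both orders. Moving the first copy of $D$ to the right by (1) and then applying (2), we get
\begin{align*}
(g-1)(h-1)&=u\,y^{-1}D\,xy^{-2}D=u\,y^{-2}x^{2}D^2=-us\,y^{-2}x^2,\\
(h-1)(g-1)&=u\,xy^{-2}D\,y^{-1}D=u\,xy^{-2}xD^2=-us\,xy^{-2}x.
\end{align*}
Subtracting gives
\[
gh-hg=-us\,(y^{-2}x-xy^{-2})\,x.
\]
Since $y^{-2}=(\tau-y)^2=u-\tau y$, we have $y^{-2}x-xy^{-2}=\tau(xy-yx)$, which finishes the proof.
\end{proof}

\begin{corr}\label{corr:recursion}
Let $(x_n,y_n)$ be a sequence as in Definition \ref{defn:seed} and let $A,B\in\SL_2(R)$. Put $X_n=x_n(A,B)$, $Y_n=y_n(A,B)$, $D_n=X_n-Y_n$ and $\tau_n=\tr X_n$. Then for all $n\ge0$,
\begin{align}
X_{n+1}-1&=Y_n^{-1}D_n,\label{equ:first}\\
D_{n+1}&=-\tau_n(\tau_n^2-1)\det(D_n)\,\big(D_n(X_n-1)-(X_n-1)D_n\big)\,U_n,\label{equ:second}
\end{align}
where $U_n$ lies in the group generated by $A$ and $B$.
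\end{corr}

\begin{proof}
Equation \eqref{equ:first} holds because $X_{n+1}=Y_n^{-1}X_n$. The matrices $x=X_n$ and $y=Y_n$ are conjugate, so they have the same trace and Proposition \ref{prop:identity} applies. In its notation,
\[
D_{n+1}=g-hgh^{-1}=(gh-hg)h^{-1}\quad\text{and}\quad xy-yx=D(x-1)-(x-1)D.
\]
This gives \eqref{equ:second} with $U_n=xh^{-1}$.
\end{proof}

\section{Almost Laws via Conjugate Pairs}\label{sec:main}

The right-hand side of \eqref{equ:second} is cubic in $D_n$ and linear in $X_n-1$. We first turn this into an estimate for unitary matrices and then combine it with the length bound.

\subsection{The Contraction Estimate}

\begin{prop}\label{prop:contraction}
Let $(x_n,y_n)$ be the sequence with any non-trivial seed, let $A,B\in\SU(2)$ and set $\varepsilon_n=\|x_n(A,B)-1\|$. Then $\varepsilon_1\le2\varepsilon_0$ and
\[
\varepsilon_{n+2}\le12\,\varepsilon_{n+1}^3\,\varepsilon_n\quad\text{for all }n\ge0.
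\]
\end{prop}

\begin{proof}
We use the notation of Corollary \ref{corr:recursion}. Multiplication by a unitary matrix preserves the operator norm, so \eqref{equ:first} gives $\|D_n\|=\varepsilon_{n+1}$. As $Y_0$ is a unitary conjugate of $X_0$, we get
\[
\varepsilon_1\le\|X_0-1\|+\|Y_0-1\|=2\varepsilon_0.
\]
The trace $\tau_n$ lies in $[-2,2]$, so $|\tau_n(\tau_n^2-1)|\le6$. Moreover, $|\det D_n|\le\|D_n\|^2$. Taking norms in \eqref{equ:second} now gives
\[
\varepsilon_{n+2}=\|D_{n+1}\|\le6\cdot\varepsilon_{n+1}^2\cdot2\,\varepsilon_{n+1}\varepsilon_n.\qedhere
\]
\end{proof}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
There are constants $c,N_0>0$ such that for every $N\ge N_0$ there is a non-trivial word $w\in\F_2$ with $|w|\le N$ and
\[
\|w(A,B)-1\|\le\exp(-cN^{\delta_0})\quad\text{for all }A,B\in\SU(2).
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:thom} there is a non-trivial word $v$ with $L(v)\le1/12$. Let $(x_n,y_n)$ be the sequence with seed $v$ and put $E_n=3L(x_n)$. By Proposition \ref{prop:contraction} we have $E_0\le1/4$, $E_1\le1/2$ and
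\[
E_{n+2}\le\frac{36}{81}\,E_{n+1}^3E_n\le E_{n+1}^3E_n.
\]
We claim that
\[
E_n\le2^{-\mu^{n-1}}\quad\text{for all }n\ge0.
\]
This holds for $n=0$ and $n=1$. Since $\mu^2=3\mu+1$, we have $3\mu^{n}+\mu^{n-1}=\mu^{n+1}$, and the claim follows by induction.

Set $N_0=|v|$. Given $N\ge N_0$, let $n\ge0$ be the integer with $\lambda^n|v|\le N<\lambda^{n+1}|v|$ and let $w=x_n$. By Proposition \ref{prop:words}, $w$ is non-trivial and $|w|\le N$. As $\mu=\lambda^{\delta_0}$,
\[
\mu^{n-1}=\mu^{-2}\big(\lambda^{n+1}\big)^{\delta_0}\ge\mu^{-2}\,|v|^{-\delta_0}N^{\delta_0}.
\]
Hence $L(w)\le E_n\le\exp(-cN^{\delta_0})$ with $c=\mu^{-2}|v|^{-\delta_0}\log2$.
\end{proof}

There are only finitely many words of any given length, and $L$ is positive on the non-trivial ones. So the lengths of the words in Theorem \ref{thm:main} tend to infinity with $N$. In particular, $\delta_0$ is a decay exponent.

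\section{Congruence Subgroups}\label{sec:congruence}

We now measure the distance to the identity by powers of an ideal.

\begin{prop}\label{prop:ideal}
Let $I$ be an ideal of a ring $R$, let $A,B\in\SL_2(R)$ and let $X_n$ be as in Corollary \ref{corr:recursion}. If $X_n\equiv1\bmod I^d$ and $X_{n+1}\equiv1\bmod I^e$, then $X_{n+2}\equiv1\bmod I^{3e+d}$.
\end{prop}

\begin{proof}
By \eqref{equ:first} the entries of $D_n$ lie in $I^e$. Hence $\det D_n\in I^{2e}$, and the entries of $D_n(X_n-1)-(X_n-1)D_n$ lie in $I^{e+d}$. By \eqref{equ:second} the entries of $D_{n+1}$ lie in $I^{3e+d}$. By \eqref{equ:first}, so do those of $X_{n+2}-1$.
\end{proof}

\begin{prop}\label{prop:lift}
For every non-trivial $v\in\F_2$ and every integer $k\ge1$ there is a non-trivial word $w$ with $|w|\le27\,k^{1/\delta_0}|v|$ and the following property. If $I$ is an ideal of a ring $R$ and $A,B\in\SL_2(R)$ satisfy $v(A,B)\equiv1\bmod I$, then $w(A,B)\equiv1\bmod I^k$.
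\end{prop}

\begin{proof}
Take the sequence with seed $v$. Define integers $e_n$ by $e_0=e_1=1$ and $e_{n+2}=3e_{n+1}+e_n$, so that $e_n\ge\mu^{n-1}$ by induction. If $v(A,B)\equiv1\bmod I$, then $X_0$, its conjugate $Y_0$ and $X_1=Y_0^{-1}X_0$ are all congruent to $1$ modulo $I$. Proposition \ref{prop:ideal} then shows that $X_n\equiv1\bmod I^{e_n}$ for all $n$.

Let $n\ge1$ be the integer with $\mu^{n-2}<k\le\mu^{n-1}$ and set $w=x_n$. Then $e_n\ge k$. By Proposition \ref{prop:words}, $w$ is non-trivial and
\[
|w|\le\lambda^n|v|=\lambda^2\big(\mu^{n-2}\big)^{1/\delta_0}|v|\le27\,k^{1/\delta_0}|v|,
\]
because $\lambda^2=14+4\sqrt{10}<27$.
\end{proof}

Taking $v=\at$ gives:

\begin{thm}\label{thm:order}
For every integer $k\ge1$ there is a non-trivial word of order at least $k$ and length at most $27\,k^{1/\delta_0}$.
\end{thm}

\begin{corr}\label{corr:laws}
Let $I$ be an ideal of a ring $R$. If $\SL_2(R/I)$ has a law of length $\ell$, then $\SL_2(R/I^k)$ has a law of length at most $27\,\ell\,k^{1/\delta_0}$. In particular, for every prime $p$ the group $\SL_2(\Z/p^k\Z)$ has a law of length at most $27\,p^3k^{1/\delta_0}$.
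\end{corr}

\begin{proof}
Apply Proposition \ref{prop:lift} to the given law $v$ and the ideal $I/I^k$ of $R/I^k$. For the second statement take $v=\at^{p(p^2-1)}$, which is a law for $\SL_2(\Z/p\Z)$ by Lagrange's theorem.
\end{proof}

For the words of Example \ref{exmp:standard}, Proposition \ref{prop:ideal} is sharp.

\begin{prop}\label{prop:exact}
For the seed $v=\at$ we have $\ord(x_n)=o_n$, where $o_0=1$, $o_1=2$ and $o_{n+2}=3o_{n+1}+o_n$.
\end{prop}

\begin{proof}
The word $x_0=\at$ has order $1$ and the commutator $x_1$ has order at least $2$. Thus $\ord(x_n)\ge o_n$ by Proposition \ref{prop:ideal}.

For the reverse inequality let $R=\C[[t]]$, with $t$-adic valuation $\nu$, and take
\[
A=\begin{pmatrix}1+t&0\\0&(1+t)^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}1&t\\t&1+t^2\end{pmatrix}.
\]
Put $s_n=\det D_n$. By \eqref{equ:first}, $s_n=\det(X_{n+1}-1)=2-\tau_{n+1}$. Fricke's trace identity states that
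\[
\det(PQ-QP)=4-(\tr P)^2-(\tr Q)^2-(\tr PQ^{-1})^2+\tr P\,\tr Q\,\tr PQ^{-1}
\]
for $P,Q\in\SL_2(R)$. It gives $\det(X_nY_n-Y_nX_n)=s_n(4-\tau_n^2-s_n)$. Taking determinants in \eqref{equ:second}, we obtain
\[
s_{n+1}=\tau_n^2(\tau_n^2-1)^2\,s_n^3\,(4-\tau_n^2-s_n),\qquad 4-\tau_{n+1}^2=s_n(4-s_n).
\]
Direct computation gives $\nu(4-\tau_0^2)=2$ and $s_0=t^2(\tau_0^2-4)$, so $\nu(s_0)=4$. Since $\tau_n\equiv2\bmod t$ and $o_n<o_{n+1}$, induction yields $\nu(4-\tau_n^2)=2o_n$ and $\nu(s_n)=2o_{n+1}$ for all $n$. On the other hand, $\nu(s_n)=\nu(\det(X_{n+1}-1))\ge2\ord(x_{n+1})$. Hence $\ord(x_{n+1})\le o_{n+1}$.
\end{proof}

\begin{rmk}\label{rmk:lcs}
For the seed $\at$, the word $x_2$ has order $7$ but does not lie in $\gamma_7$. To see this, write $T(x_0,y_0)=(g,hgh^{-1})$, so that $g\in\gamma_2\smallsetminus\gamma_3$ and $x_2=[h,g^{-1}]$. The conjugates of $g$ commute modulo $\gamma_5$, so \eqref{equ:h} gives $h\equiv g^3\,[\at,[\at,g]]\bmod\gamma_5$. It follows that
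\[
x_2\equiv\big[g,[\at,[\at,g]]\big]\mod\gamma_7.
\]
In the free Lie ring $\bigoplus_k\gamma_k/\gamma_{k+1}$, the right-hand side is the bracket of non-zero homogeneous elements of degrees $2$ and $4$, and is therefore non-zero.
\end{rmk}

\begin{thebibliography}{Kup23}

\bibitem[Elk16]{elkasapy}
A.~Elkasapy, \emph{A new construction for the shortest non-trivial element in the lower central series}, preprint (2016), arXiv:1610.09725.

\bibitem[ET15]{et}
A.~Elkasapy and A.~Thom, \emph{On the length of the shortest non-trivial element in the derived and the lower central series}, J. Group Theory \textbf{18} (2015), 793--804.

\bibitem[Gro05]{grover}
L.~K.~Grover, \emph{Fixed-point quantum search}, Phys. Rev. Lett. \textbf{95} (2005), 150501.

\bibitem[Kup23]{kuperberg}
G.~Kuperberg, \emph{Breaking the cubic barrier in the Solovay--Kitaev algorithm}, preprint (2023), arXiv:2306.13158.

\bibitem[MP10]{mp}
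J.~Malestein and A.~Putman, \emph{On the self-intersections of curves deep in the lower central series of a surface group}, Geom. Dedicata \textbf{149} (2010), 73--84.

\bibitem[Tho13]{thom}
A.~Thom, \emph{Convergent sequences in discrete groups}, Canad. Math. Bull. \textbf{56} (2013), 424--433.

\end{thebibliography}

\end{document}
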